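\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
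\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Locally homogeneous ends]
{Locally homogeneous ends of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed aspherical locally homogeneous manifolds are
cusp cross-sections of complete finite volume manifolds of bounded
negative sectional curvature: they are exactly those of zero simplicial
volume. In particular, all infrasolvmanifolds occur. So do all circle
bundles over closed nonpositively curved manifolds. The metrics are
$A$-regular, and the exponent in the decay of their curvature is sharp.

The main step is that a Lie group $G$ with finitely many components and
maximal compact subgroup $K$ preserves a complete metric of bounded
negative curvature on $\R\times G/K$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold of finite volume. A closed
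connected manifold $B$ is a {\it cusp cross-section} of $M$ if some end
of $M$ has a closed neighborhood diffeomorphic to $[0,\infty)\times B$.
We always assume $\dim B\ge 2$.

If the sectional curvature of $M$ lies between two negative constants,
then every end has an infranil cross-section (see~\cite{BK06}), and by
Ontaneda's work~\cite{Ont} every infranilmanifold occurs. Which
cross-sections occur under the weaker assumption $-1\le\sec<0$ is an open
problem; see~\cite{NP1, Bel13, Bel-surv}. Here we solve it for aspherical
{\it locally homogeneous} manifolds, that is, for those whose universal
cover is contractible and has a transitive isometry group. This class
contains the infrasolvmanifolds, and the closed manifolds modelled on
contractible geometries in Thurston's sense, in any dimension.

Following Farrell and Jones~\cite{FJ}, we call a metric {\it $A$-regular}
if its curvature tensor and each of the iterated covariant derivatives of
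that tensor are bounded. Symmetric spaces of noncompact type are
understood to have no Euclidean factor. Our main result is

\begin{thm}\label{thm: main}
Let $B$ be a closed connected aspherical locally homogeneous manifold.
There is a connected manifold $M$ with one or two ends, each of which has
$B$ as a $\pi_1$-injective cross-section, such that\newline
\textup{(i)} $M$ carries a complete metric of finite volume with
$\sec\le -1$;\newline
\textup{(ii)} if $B$ is not locally symmetric of noncompact type, then
for each $\delta>0$ the manifold $M$ carries a complete $A$-regular
metric of finite volume with
\[
-1\le\sec\le -c\,(1+d)^{-2-\delta},
\]
where $c$ is a positive constant and $d$ is the distance to a base point.
\newline
If $B$ bounds a compact manifold, $M$ can be chosen to have one end.
\end{thm}

The substance is in Part (ii). The case excluded there really cannot
occur, so we get a classification.

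\begin{cor}\label{cor: class}
For a closed connected aspherical locally homogeneous manifold $B$ the
following are equivalent.\newline
\textup{(a)} $B$ is a cusp cross-section of a complete finite volume
manifold with $-1\le\sec<0$.\newline
\textup{(b)} $B$ is a cusp cross-section of a complete finite volume
manifold with $|\sec|\le 1$.\newline
\textup{(c)} $B$ has zero simplicial volume.\newline
\textup{(d)} $B$ is not locally symmetric of noncompact type.
\end{cor}

The cusp metrics are built on the universal cover, and make no use of the
lattice. They give the following, in which $G$ need not be linear or
unimodular.

\begin{thm}\label{thm: lie}
Let $G$ be a Lie group with finitely many components, and let $K$ be a
maximal compact subgroup. Then $\R\times G/K$ has a complete $A$-regular
metric with $-1\le\sec<0$ which is invariant under the action of $G$ on
the second factor.
\end{thm}

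We collect some further consequences. By an {\it infrasolvmanifold} we
mean a closed manifold $\Gamma\backslash G/K$ where $G, K$ are as above,
$G$ is virtually solvable, and $\Gamma$ is discrete and torsion-free.

\begin{cor}\label{cor: list}
\textup{(1)} Every infrasolvmanifold satisfies \textup{(a)}. Every
torsion-free virtually polycyclic group of Hirsch length $h\ge 2$ is the
fundamental group of a $\pi_1$-injective end of a complete finite volume
$(h+1)$-manifold with $-1\le\sec<0$.\newline
\textup{(2)} A closed aspherical geometric $4$-manifold satisfies
\textup{(a)} if and only if it is not modelled on $\mathbf H^4$,
$\mathbf{CH}^2$, or $\mathbf H^2\times\mathbf H^2$.\newline
\textup{(3)} Every torsion-free discrete subgroup of a Lie group with
finitely many components is the fundamental group of a complete
$A$-regular manifold of negative curvature.\newline
\textup{(4)} The conclusion of Theorem~\textup{\ref{thm: main}(ii)} fails
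for $\delta=0$, unless $\pi_1(B)$ is virtually nilpotent.
\end{cor}

The method is not confined to homogeneous spaces. An {\it affine torus
bundle} is a bundle with fiber $T^m$, $m\ge 1$, and structure group
$T^m\rtimes GL_m(\Z)$. Its {\it monodromy} is the resulting
representation of the fundamental group of the base on $\R^m$.

\begin{thm}\label{thm: bundles}
Let $B$ be an affine torus bundle over a closed connected nonpositively
curved manifold. Suppose that the monodromy preserves a flag of subspaces
of $\R^m$, and an inner product on each successive quotient. Then all the
conclusions of Theorem~\textup{\ref{thm: main}} hold for $B$, with no
exception in Part~\textup{(ii)}.
\end{thm}

This covers finite and unipotent monodromy, and so all principal torus
bundles and all circle bundles.

Here is what was known in the range $-1\le\sec<0$. Fujiwara~\cite{Fuj}
obtained products of a circle with a hyperbolic manifold, by removing
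totally geodesic submanifolds from hyperbolic manifolds.
Belegradek~\cite{Bel12} obtained in this way certain nontrivial circle
bundles over complex hyperbolic manifolds, with $A$-regular metrics.
Pinched cusps with arbitrary infranil cross-section come from
\cite{She, BK05}. Ontaneda's Riemannian hyperbolization~\cite{Ont}
attaches a compact core to such a cusp, and we use it for the same
purpose. With its help Nguyen Phan~\cite{NP2} realized $3$-dimensional
Sol manifolds, and Belegradek~\cite{Bel13} realized a class that is closed
under products and contains the infranilmanifolds, certain circle bundles
over complex hyperbolic manifolds, and the nonpositively curved manifolds
with a local Euclidean factor. Various graph manifolds occur
by~\cite{AS, FS}. For recent examples with $\sec\le 0$ see~\cite{CLMM}.
To our knowledge, neither general solvmanifolds of dimension above three
nor circle bundles with arbitrary Euler class had been treated.

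We do not classify cusp cross-sections in general. The first case that
our method leaves open is this.

\begin{quest}
Which $T^2$-bundles over closed surfaces of genus at least two satisfy
\textup{(a)}?
\end{quest}

All of them have zero simplicial volume. In our cusps the length of each
closed geodesic of the fiber is, in the limit, a convex function on the
universal cover of the base, and we do not expect this to be achievable
for every monodromy.

\section{Outline of the construction}\label{sec: outline}

If all of $B$ shrinks to a point along a cusp of bounded curvature, then
$\pi_1(B)$ is virtually nilpotent by the Margulis lemma. In general some
directions must therefore keep a definite size. As in the metrics
of~\cite{Fuj} and~\cite[Section 11]{Bel12}, we let the ``horizontal''
directions decrease to a positive limit, while the ``vertical'' ones
shrink exponentially. For a Sol $3$-manifold the resulting metric is
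\[
e^{2\phi(r)}\left(dr^2+L^2dt^2+e^{2r+2t}dx^2+e^{2r-2t}dy^2\right),
\qquad r\to-\infty,
\]
where $L$ is large and $\phi$ is a bounded increasing convex function.

There are two sources of positive curvature. One is the failure of the
distributions involved to be integrable. It is removed by filtering the
vertical bundle and shrinking the deeper layers faster, as is done for
nilmanifolds in~\cite{She, BK05}. The other is the variation of the
vertical metric in horizontal directions, which does not fade away as
$r\to-\infty$. It has to be balanced against the curvature of the
horizontal directions, including on planes where that curvature is zero.

In Section~\ref{sec: adm} we list the properties of a splitting of $TB$
that make this possible. They are phrased in terms of a connection with
torsion. In Section~\ref{sec: hom} we find such a splitting on every
$G/K$. The horizontal part consists of the symmetric space of a Levi
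factor and a Euclidean factor. The vertical part consists of the
nilradical and of directions like the fiber of
$\widetilde{SL}_2(\R)\to\mathbf H^2$.

In Sections~\ref{sec: model}--\ref{sec: sec} we keep the horizontal
metric constant. We show that the curvature tensor is then within
$O(e^r)$ of an explicit tensor, whose sectional curvature is nonpositive.
That estimate is in the spirit of the computations for homogeneous spaces
in~\cite{Hei, AW}. In Section~\ref{sec: conf} one conformal factor absorbs
the error, makes the curvature strictly negative, and opens the other end
into an exponentially warped funnel. In Section~\ref{sec: proofs} the
funnel is replaced with Ontaneda's compact core. Standard formulas are
gathered in Appendix~\ref{sec: app}.

\section{Admissible splittings}\label{sec: adm}

Let $(B,g)$ be a connected Riemannian manifold with an orthogonal
splitting $TB=E_0\oplus\dots\oplus E_k$, in which some summands may be
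zero. Put $\cH=E_0$ and $\cV=E_1\oplus\dots\oplus E_k$. The letters $x,y$
denote vectors in $\cH$, the letters $u,v$ denote vectors in $\cV$, and
$a,b$ are arbitrary vectors. The norm of an endomorphism is the
Hilbert--Schmidt norm.

Let $D$ be a metric connection on $TB$ that preserves every $E_j$, with
torsion $T$ and curvature $F$. Let $x\mapsto A_x$ be a bundle map from
$\cH$ to the symmetric endomorphisms of $\cV$ that preserve every $E_j$,
$j\ge 1$. Set
\begin{equation}\label{eq: T0}
T_0(x+u,\,y+v)=A_xv-A_yu,\qquad T_+=T-T_0 .
\end{equation}
We call a tensor $Q$ {\it basic} if $D_uQ=0$ for all $u\in\cV$.

\begin{defn}
These data form an {\it admissible splitting} if
\begin{itemize}
\item[(S1)] $DA=0$, and
$T_+(E_i,E_j)\subset\bigoplus_{l>\max(i,j)}E_l$ for all $i,j$;
\item[(S2)] $F(u,a)=0$, and $F(x,y)v=-[A_x,A_y]v$;
\item[(S3)] $\langle F(x,y)y,x\rangle\le-\kappa\,\|[A_x,A_y]\|^2$ for
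some constant $\kappa>0$;
\item[(S4)] $T$ and $F$ are basic.
\end{itemize}
The splitting is {\it cocompact} if the group of diffeomorphisms
preserving all the data acts cocompactly on $B$.
\end{defn}

\begin{rmk}\label{rmk: norm}
Multiplying $g|_\cH$ by a constant $L^2$ leaves $D$ metric, and does not
change $T$, $F$, $A$. It multiplies $\kappa$ by $L^2$. It also divides
the constant $\sum_i\|A_{e_i}\|^2$ by $L^2$, where $\{e_i\}$ is an
orthonormal basis of $\cH$. From Section~\ref{sec: model} on we therefore
assume that
\begin{equation}\label{eq: norm}
\kappa\ge 2\qquad\text{and}\qquad\sum_i\|A_{e_i}\|^2\le\tfrac12 .
\end{equation}
\end{rmk}

\begin{lem}\label{lem: basic}
For an admissible splitting, if $Q$ is basic, then so is $DQ$.
\end{lem}
\begin{proof}
Extend $u$ to a section of $\cV$. Then
$(D^2Q)(a,u)=D_aD_uQ-D_{D_au}Q=0$, since $D$ preserves $\cV$. Hence
\eqref{eq: ricci} gives $(D^2Q)(u,a)=F(u,a)\cdot Q-D_{T(u,a)}Q$. The
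first term vanishes by (S2). The second vanishes because $T$ takes values
in $\cV$ by (S1).
\end{proof}

\begin{prop}\label{prop: bundles}
A manifold $B$ as in Theorem~\textup{\ref{thm: bundles}} has an
admissible splitting with $\cV\ne 0$.
\end{prop}
\begin{proof}
Let $\pi\colon B\to N$ be the bundle, and let $(V,\nabla^V)$ be the flat
vector bundle over $N$ given by the monodromy. There are parallel
subbundles $V=V^1\supset\dots\supset V^{k+1}=0$ such that each
$V^j/V^{j+1}$ has a parallel metric. Choose a smooth complement $V_j$ of
$V^{j+1}$ in $V^j$. Give $V_j$ the metric and the flat connection of
$V^j/V^{j+1}$.

Choose a connection on the principal $T^m\rtimes GL_m(\Z)$-bundle of
$\pi$. It identifies $TB$ with $\pi^*(TN\oplus V)$. Let $E_0=\pi^*TN$ and
$E_j=\pi^*V_j$, with the pulled back metrics. Let $D$ be the pullback of
the sum of the Levi-Civita connection of $N$ and the connections on the
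$V_j$. Put $A=0$. Then (S2) is clear, and (S3) says that $N$ is
nonpositively curved.

In a local trivialization the horizontal lift of a vector field $x$ is
$x-\theta(x)$, where $\theta$ is an $\R^m$-valued $1$-form on the base.
So for pulled back sections
\[
T(u,v)=0,\qquad T(x,u)=D_xu-\nabla^V_xu,\qquad T(x,y)=d\theta(x,y).
\]
If $u$ lies in $V_j$, the middle expression lies in $V^{j+1}$. This gives
(S1). Finally, $T$ and $F$ are pulled back from $N$, which gives (S4).
\end{proof}

\section{Splitting the tangent bundle of $G/K$}\label{sec: hom}

This section is devoted to the proof of the following.

\begin{prop}\label{prop: hom}
Let $G$ be a Lie group with finitely many components, and let $K$ be a
maximal compact subgroup. Then $G/K$ has a $G$-invariant admissible
splitting. If its vertical bundle $\cV$ is zero, then $G/K$ with any
$G$-invariant metric is a symmetric space of noncompact type.
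\end{prop}

Dividing by the kernel of the action, which is a compact normal subgroup,
we assume that $G$ acts effectively. Let $\fg$, $\fk$ be the Lie algebras
of $G$, $K$. Let $\fr$ be the radical and $\fn$ the nilradical of $\fg$;
recall that $[\fg,\fr]\subset\fn$.

\medskip
{\bf A complement to $\fk$.}
A compact group of automorphisms of a real Lie algebra preserves some Levi
subalgebra~\cite{Mos}. Let $\fs$ be one preserved by $\Ad K$. The Cartan
decompositions of $\fs$ form a Hadamard manifold on which $K$ acts
isometrically, so $K$ preserves one of them, say $\fs=\fc\oplus\fp$. The
Killing form $\beta$ of $\fs$ is negative definite on $\fc$ and positive
definite on $\fp$. For $a\in\fg$ write $a=a_\fc+a_\fp+a_\fr$ according to
$\fg=\fc\oplus\fp\oplus\fr$.

\begin{lem}\label{lem: k}
\textup{(1)} If $a\in\fk$, then $a_\fp=0$ and $[a_\fr,\fs]=0$.\newline
\textup{(2)} $[\fc,\fc]\subset\fk$.\newline
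\textup{(3)} $\fk\cap\fn=0$.
\end{lem}
\begin{proof}
(1) Since $\ad a$ preserves $\fs$, we get
$[a_\fr,\fs]\subset\fs\cap\fr=0$. Then $\ad a_\fp$ preserves $\fc$ and
$\fp$. It also interchanges them, so it vanishes on $\fs$, and $a_\fp=0$.

(2) The algebra $[\fc,\fc]$ is compact semisimple, so the corresponding
connected subgroup $C$ of $G$ is compact. As $K$ normalizes $C$, the set
$KC$ is a compact subgroup. By maximality $C\subset K$.

(3) If $a\in\fk\cap\fn$, then $\ad a$ is both semisimple and nilpotent,
hence zero. So $\exp(ta)$ fixes a point of $G/K$ and commutes with the
identity component of $G$, which is transitive. Thus $\exp(ta)$ acts
trivially, and $a=0$.
\end{proof}

Call a subspace of $\fg$ {\it stable} if it is invariant under $\Ad K$
and $\ad\fs$. A stable subspace has a stable complement in any larger
stable subspace: take an $\fs$-equivariant projection and average it over
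$K$. Let $\fz$ be a stable complement of $\fn$ in $\fr$. Then
\begin{equation}\label{eq: z}
[\fs+\fk,\,\fz]\subset\fz\cap\fn=0 .
\end{equation}
Write $Z(\fc)$ for the center of $\fc$, so that
$\fc=Z(\fc)\oplus[\fc,\fc]$. Choose a $K$-invariant complement $\fw$ of
$Z(\fc)\cap(\fk+\fn)$ in $Z(\fc)$, and a $K$-invariant complement $\fa$
of $\fz\cap(\fk+\fc+\fn)$ in $\fz$. By Lemma~\ref{lem: k},
\begin{equation}\label{eq: m}
\fk+\fc+\fn=\fk\oplus\fw\oplus\fn,\qquad
\fg=\fk\oplus\fm,\quad\text{where}\quad
\fm=\fp\oplus\fa\oplus\fw\oplus\fn ,
\end{equation}
and $[\fk,\fw]=0$. We identify $\fm$ with the tangent space of $G/K$ at
the base point.

\medskip
{\bf Layers of the nilradical.}
Put $N_2=\fn$, and let $N_{j+1}$ be the intersection of the maximal proper
$\fg$-submodules of $N_j$, stopping when $N_{k+1}=0$. These ideals are
preserved by all automorphisms of $\fg$, and each $N_j/N_{j+1}$ is a
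semisimple $\fg$-module. Let $\fn_j$ be a stable complement of $N_{j+1}$
in $N_j$. Identifying $\fn_j$ with $N_j/N_{j+1}$, we get a semisimple
$K$-equivariant representation $\rho$ of $\fg$ on
$\fn=\bigoplus\fn_j$, with
\begin{equation}\label{eq: rho}
[a,u]-\rho(a)u\in N_{j+1}\qquad\text{for } a\in\fg,\ u\in\fn_j .
\end{equation}
If $a\in\fs+\fk$, then $\rho(a)=\ad a|_\fn$.

By Engel's theorem, each simple summand of $\rho$ contains a nonzero
vector killed by $\fn$. Such vectors form a submodule, so $\rho(\fn)=0$.
Hence $\rho(\fr)$ commutes with $\rho(\fg)$, and by Schur's lemma it
consists of semisimple operators. For $z\in\fr$ write
$\rho(z)=h(z)+e(z)$, where $h(z)$ acts on each complex eigenspace of
$\rho(z)$ as the real part of the eigenvalue. The operators $h(z)$,
$e(z)$ are real polynomials in $\rho(z)$, so they commute with
$\rho(\fg)$ and with one another. They are linear in $z$, because
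$\rho(\fr)$ can be diagonalized simultaneously over $\mathbb C$.

\begin{lem}\label{lem: inner}
Each $\fn_j$ has a $K$-invariant inner product for which $\rho(\fc)$ and
$e(\fr)$ are skew-symmetric, while $\rho(\fp)$ and $h(\fr)$ are
symmetric.
\end{lem}
\begin{proof}
We use the unitary trick on $\fn_j\otimes\mathbb C$. The real Lie algebra
$\rho(\fc)+i\rho(\fp)$ is an image of a compact semisimple algebra, so it
generates a compact group. The algebra $e(\fr)+ih(\fr)$ commutes with it,
and is simultaneously diagonalizable with imaginary eigenvalues. Together
they generate a group whose closure $U$ is compact. Since $K$ normalizes
$U$, there is a Hermitian inner product invariant under both $U$ and $K$.
Restrict its real part to $\fn_j$.
\end{proof}

Use these inner products on the $\fn_j$, the form $\beta$ on $\fp$, and
any $K$-invariant inner products on $\fa$ and $\fw$. Declare all these
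summands orthogonal, and set
\[
E_0=\fp\oplus\fa,\qquad E_1=\fw,\qquad E_j=\fn_j\ \text{ for } j\ge 2 .
\]
For $x\in E_0$ let $A_x$ be zero on $\fw$, and let
\[
A_x=-\rho(x_\fp)-h(x_\fr)\qquad\text{on }\fn .
\]
All these data are $K$-invariant, so they extend to $G$-invariant data on
$G/K$.

\medskip
{\bf The connection.}
Define a linear map $\Lambda\colon\fg\to\mathfrak{so}(\fm)$ by
\[
\Lambda(a)=\ad a_\fc\ \text{ on }\fp,\qquad
\Lambda(a)=0\ \text{ on }\fa\oplus\fw,\qquad
\Lambda(a)=\rho(a_\fc)+e(a_\fr)\ \text{ on }\fn .
\]
On $\fn$ this is the skew-symmetric part of $\rho(a)$. The map $\Lambda$
is $K$-equivariant. Using Lemma~\ref{lem: k}(1), formula \eqref{eq: z},
and the skew-symmetry of $\rho(\fk)$, we get
\begin{equation}\label{eq: Lambda}
\Lambda(a)=\ad a|_\fm\ \text{ for } a\in\fk\oplus\fw,
\qquad \Lambda(\fn)=0 .
\end{equation}
Thus $\Lambda$ defines a $G$-invariant metric connection $D$ that
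preserves every $E_j$. Its torsion and curvature are given by
\eqref{eq: wang}.

\begin{proof}[Proof of Proposition~\ref{prop: hom}]
For $a,b\in\fg$ we have $[a,b]_\fc=[a_\fc,b_\fc]+[a_\fp,b_\fp]$ and
$[a,b]_\fr\in\fn$. Also
$[\Lambda(a),\Lambda(b)]=\Lambda([a_\fc,b_\fc])$. Therefore
\begin{equation}\label{eq: F}
[\Lambda(a),\Lambda(b)]-\Lambda([a,b])=-\Lambda([a_\fp,b_\fp]) ,
\end{equation}
and for $a,b\in\fm$ this is $F(a,b)$. The commutator $[A_x,A_y]$ is
$\rho([x_\fp,y_\fp])$ on $\fn$ and zero on $\fw$, so (S2) follows. With
$\xi=[x_\fp,y_\fp]\in\fc$ we also get
\[
\langle F(x,y)y,x\rangle=-\beta([\xi,y_\fp],x_\fp)=\beta(\xi,\xi).
\]
As $\beta$ is negative definite on $\fc$, there is $\kappa>0$ with
$\beta(\xi,\xi)\le-\kappa\|\rho(\xi)\|^2$ for all $\xi\in\fc$. This is
(S3).

The equation $DA=0$ means that $[\Lambda(a),A_x]=A_{\Lambda(a)x}$. Both
sides vanish on $\fw$, and both equal $-\rho([a_\fc,x_\fp])$ on $\fn$. To
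finish (S1) we compute the torsion case by case.
\begin{itemize}
\item For $x,y\in E_0$ we have $T(x,y)=-[x,y]_\fm$. By \eqref{eq: z},
$[x,y]\in\fc+\fn$, so $T(x,y)\in\fw\oplus\fn$ by \eqref{eq: m}.
\item For $w\in\fw$ and $a\in\fm$ we have $T(w,a)=0$, by
\eqref{eq: Lambda} and $\Lambda(a)w=0$. Also $T_0(w,a)=0$.
\item For $x\in E_0$ and $u\in\fn_j$ we have
$T(x,u)=\Lambda(x)u-[x,u]$. By \eqref{eq: rho} this equals $A_xu$ modulo
$N_{j+1}$.
\item For $u\in\fn_i$ and $v\in\fn_j$ we have $T(u,v)=-[u,v]$. This lies
in $N_{i+1}\cap N_{j+1}$, by \eqref{eq: rho} and $\rho(\fn)=0$.
\end{itemize}

Condition (S4) says that $\Lambda(u)$ annihilates $T$ and $F$ for
$u\in\fw\oplus\fn$. This is trivial for $u\in\fn$. If $w\in\fw$, then
$\ad w$ is a derivation of $\fg$ that preserves $\fk$ and $\fm$, and
restricts to $\Lambda(w)$ on $\fm$. By \eqref{eq: F} it satisfies
$\Lambda([w,b])=[\Lambda(w),\Lambda(b)]$ for all $b\in\fg$. So the
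automorphisms $\exp(t\ad w)$ preserve every ingredient of the formulas
\eqref{eq: wang} for $T$ and $F$. Differentiating in $t$ gives (S4).

Finally, suppose that $\cV=0$. Then $\fn=0$, hence $\fr=0$ and $\fg=\fs$.
Since $\fw=0$, we get $\fk=\fc$. Thus $G/K$ is symmetric of noncompact
type.
\end{proof}

\section{The model metric}\label{sec: model}

In Sections~\ref{sec: model}--\ref{sec: conf} we fix a cocompact
admissible splitting of $TB$ that satisfies \eqref{eq: norm}. Put $w_0=0$
and $w_j=3^{j-1}$ for $j\ge 1$, so that
\begin{equation}\label{eq: weights}
w_l-w_i-w_j\ge 1\qquad\text{whenever } l>\max(i,j).
\end{equation}
The {\it model metric} on $\R\times B$ is
\[
\lambda=dr^2+g_r,\qquad g_r=\sum_j e^{2w_jr}\,g|_{E_j}.
\]
Tensors on $B$ are regarded as tensors on $\R\times B$ that are
independent of $r$. Norms and inner products now refer to $\lambda$. An
endomorphism that preserves every $E_j$ has the same norm for $g_r$ as
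for $g$, so (S3) and \eqref{eq: norm} remain valid.

Let $W$ be the endomorphism that equals $w_j$ on $E_j$ and kills
$\partial_r$. Extend $D$ to the product connection on $\R\times B$, and
put
\[
\bar D=D+dr\otimes W .
\]
This is a metric connection for $\lambda$. Its curvature is $F$, because
$DW=0$. Its torsion is $\bar T(a,b)=T(a,b)+dr(a)Wb-dr(b)Wa$.

From now on $\cH$ is enlarged by $\partial_r$, and we set
$A_{\partial_r}=W|_\cV$. Let $\bar T_0$ be given by \eqref{eq: T0} for the
enlarged $\cH$. Then
\[
\bar T=\bar T_0+T_+ .
\]
Since $W$ kills $\cH$ and commutes with every $A_x$, we have $\bar DA=0$,
and hence $\bar D\bar T_0=0$. Conditions (S2) and (S3) hold for the
enlarged $\cH$, because neither $F$ nor $[A_x,A_y]$ involves the
$\partial_r$-components.

\begin{lem}\label{lem: decay}
For every $m\ge 0$ we have $|\bar D^mT_+|=O(e^r)$ and
$|\bar D^mF|=O(1)$ on $(-\infty,0]\times B$.
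\end{lem}
\begin{proof}
Say that a tensor on $B$ has {\it weight} $w$ if each of its nonzero
components $E_{i_1}\times\dots\times E_{i_p}\to E_l$ satisfies
$w_l-w_{i_1}-\dots-w_{i_p}=w$. For such a tensor $Q$,
\[
|Q|=e^{wr}|Q|_g\qquad\text{and}\qquad \bar DQ=DQ+w\,dr\otimes Q .
\]
If $Q$ is also basic, then $DQ$ again has weight $w$, since its new
argument contributes only through $E_0$. Moreover $DQ$ is basic by
Lemma~\ref{lem: basic}. As $\bar D\,dr=0$, induction gives
\[
|\bar D^mQ|\le C_m\,e^{wr}\sum_{p\le m}|D^pQ|_g .
\]
The tensors $T_+$ and $F$ are basic. So are their components, because the
projections to the $E_j$ are parallel. The components of $T_+$ have weight
at least $1$ by (S1) and \eqref{eq: weights}, while $F$ has weight $0$ by
(S2). The $g$-norms of their $D$-derivatives are bounded by
cocompactness.
\end{proof}

Let $\nabla=\bar D+S$ be the Levi-Civita connection of $\lambda$, and let
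$R$ be its curvature. By \eqref{eq: S} the tensor $S$ depends linearly on
$\bar T$. Write $S=S^0+S^+$ according to $\bar T=\bar T_0+T_+$. Then
$\bar DS^0=0$, while $S^+$ and all its $\bar D$-derivatives are $O(e^r)$.
Define
\begin{equation}\label{eq: R0}
R^0(a,b)=F(a,b)+[S^0_a,S^0_b]+S^0_{\bar T_0(a,b)} .
\end{equation}

\begin{prop}\label{prop: model}
On $(-\infty,0]\times B$ we have $|R-R^0|=O(e^r)$, and for each $m\ge 0$
the tensors $\nabla^mR$ and $\nabla^m dr$ are bounded.
\end{prop}
\begin{proof}
In formula \eqref{eq: R}, every term that does not appear in $R^0$
contains $S^+$, $\bar DS^+$ or $T_+$, and its other factors are bounded.
This proves the first claim. The same formula shows that all
$\bar D$-derivatives of $R$ are bounded, and this is also true of $S$ and
$dr$. Each $\nabla^m Q$ is a sum of contractions of products of
$\bar D$-derivatives of $Q$ and $S$, which proves the second claim.
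\end{proof}

\section{Sectional curvature of the model}\label{sec: sec}

Let $\{e_i\}$ be an orthonormal basis of $E_0$, and define a symmetric
map $\alpha\colon\cV\times\cV\to\cH$ by
\[
\alpha(u,v)=\langle Wu,v\rangle\,\partial_r+
\sum_i\langle A_{e_i}u,v\rangle\,e_i .
\]
Thus $\langle\alpha(u,v),x\rangle=\langle A_xu,v\rangle$ for all
$x\in\cH$. We claim that
\begin{equation}\label{eq: S0}
S^0_{x+u}(y+v)=A_yu-\alpha(u,v).
\end{equation}
Indeed, the right hand side is a skew-symmetric endomorphism applied to
$y+v$, and its antisymmetrization in the two arguments is $-\bar T_0$.
These two properties characterize $S^0$.

\begin{lem}\label{lem: formula}
For $a=x+u$ and $b=y+v$,
\begin{align*}
\langle R^0(a,b)b,a\rangle
={}&\langle F(x,y)y,x\rangle+2\langle[A_x,A_y]u,v\rangle
-|A_xv-A_yu|^2\\
&-\langle\alpha(u,u),\alpha(v,v)\rangle+|\alpha(u,v)|^2 .
\end{align*}
\end{lem}
\begin{proof}
We evaluate the three terms of \eqref{eq: R0}. Since $[A_x,A_y]$ is
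skew-symmetric, (S2) gives
\[
\langle F(a,b)b,a\rangle=
\langle F(x,y)y,x\rangle+\langle[A_x,A_y]u,v\rangle .
\]
Next, by \eqref{eq: S0},
\begin{align*}
\langle[S^0_a,S^0_b]b,a\rangle
&=\langle S^0_ab,S^0_ba\rangle-\langle S^0_aa,S^0_bb\rangle\\
&=\langle A_yu,A_xv\rangle-\langle A_xu,A_yv\rangle
+|\alpha(u,v)|^2-\langle\alpha(u,u),\alpha(v,v)\rangle ,
\end{align*}
and the first two summands add up to $\langle[A_x,A_y]u,v\rangle$.
Lastly, $t=\bar T_0(a,b)=A_xv-A_yu$ is vertical, so
\[
\langle S^0_tb,a\rangle=\langle A_yt,u\rangle-\langle A_xt,v\rangle
=-|t|^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop: almost}
There is a constant $C$ such that $\sec(\lambda)\le Ce^r$ on
$(-\infty,0]\times B$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop: model} it is enough to show that the expression
in Lemma~\ref{lem: formula} is nonpositive. Put $p=\|[A_x,A_y]\|$ and
$q=|u\wedge v|$.

By (S3) and \eqref{eq: norm}, the first term is at most $-2p^2$. The
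number $\langle[A_x,A_y]u,v\rangle$ does not change when $v$ is replaced
by its component orthogonal to $u$, so the second term is at most $2pq$.

For a symmetric endomorphism $P$ of $\cV$ let
\[
\Delta(P)=\langle Pu,u\rangle\langle Pv,v\rangle-\langle Pu,v\rangle^2
=\langle Pu\wedge Pv,\,u\wedge v\rangle .
\]
All eigenvalues of $W$ on $\cV$ are at least $1$, so $\Delta(W)\ge q^2$.
Also $|\Delta(A_{e_i})|\le\|A_{e_i}\|^2q^2$. By \eqref{eq: norm},
\[
\langle\alpha(u,u),\alpha(v,v)\rangle-|\alpha(u,v)|^2
=\Delta(W)+\sum_i\Delta(A_{e_i})\ge\tfrac12q^2 .
\]
Altogether,
\[
\langle R^0(a,b)b,a\rangle\le-2p^2+2pq-\tfrac12q^2
=-\tfrac12(2p-q)^2\le 0 .\qedhere
\]
\end{proof}

\section{Construction of the cusp metrics}\label{sec: conf}

\begin{thm}\label{thm: cusp}
Suppose that $B$ has a cocompact admissible splitting, normalized as in
Remark~\textup{\ref{rmk: norm}}, and let $\delta>0$. Then $\R\times B$
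has complete metrics $\mu_1$, $\mu_2$ that are invariant under all
automorphisms of the splitting, and have the following properties.\newline
\textup{(1)} Each has the form $ds^2+h_s$, where $h_s$ increases with
$s$, and $h_s=e^{2s}g$ for all large $s$.\newline
\textup{(2)} $\sec(\mu_1)$ is bounded above by a negative
constant.\newline
\textup{(3)} $\mu_2$ is $A$-regular and negatively curved, and near
$s=-\infty$ we have $\sec(\mu_2)\le-c|s|^{-2-\delta}$ for some
$c>0$.\newline
\textup{(4)} If $B$ is closed, then $(-\infty,0]\times B$ has finite
volume for $\mu_1$, and also for $\mu_2$ provided $\cV\ne 0$.
\end{thm}
\begin{proof}
{\bf Step 1: stopping the growth of $g_r$.}
Take a smooth nondecreasing function $\chi$ with $\chi(r)=r$ for
$r\le-1$ and $\chi(r)=0$ for $r\ge 0$. On $(-\infty,1]\times B$ consider
\[
\hat\lambda=dr^2+g_{\chi(r)} .
\]
The family $g_{\chi(r)}$ is nondecreasing, so $\Hess r\ge 0$. By
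Proposition~\ref{prop: almost} and cocompactness, there is $C>0$ with
$\sec(\hat\lambda)\le Ce^r$ everywhere.

\medskip
{\bf Step 2: the conformal change.}
Let $\phi=\phi(r)$ have $\phi'>0$ and $\phi''>0$, and put
$\mu=e^{2\phi}\hat\lambda$. Let $a,b$ be a $\hat\lambda$-orthonormal
basis of a plane $\sigma$, and let $\tau=dr(a)^2+dr(b)^2\in[0,1]$. Since
$\Hess\phi\ge\phi''dr^2$, formula \eqref{eq: conf} gives
\[
e^{2\phi}\sec_\mu(\sigma)\le Ce^r-\tau\phi''-(1-\tau)(\phi')^2 .
\]
Write $m_\phi=\min\{\phi'',(\phi')^2\}$. We conclude that
\begin{equation}\label{eq: key}
m_\phi\ge 2Ce^r\qquad\text{implies}\qquad
\sec(\mu)\le-\tfrac12e^{-2\phi}m_\phi .
\end{equation}

\medskip
{\bf Step 3: choosing $\phi$.}
For $r<-1$ let $\psi$ be one of
\[
\psi_1=-\ln|r|,\qquad \psi_2=|r|^{-\delta/2}.
\]
Both are increasing and convex, with $m_{\psi_1}=|r|^{-2}$ and
$m_{\psi_2}=\frac{\delta^2}{4}|r|^{-2-\delta}$. Fix $r_0<-1$ such that
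$m_\psi\ge 2Ce^r$ on $(-\infty,r_0]$.

We define a smooth function $f$ on $(-\infty,1)$, which is to be $\phi'$.
For $r\le r_0-1$ let $f=\psi'$. On $[r_0-1,r_0]$ choose $f$ with
$f'\ge\psi''$, so that $f\ge\psi'$, and with $f(r_0)^2>6C$ and
$f'(r_0)>6C$. Pick $r_1\in(0,1)$ so close to $1$ that
\[
(1-r_1)^{-2}>6C\qquad\text{and}\qquad
(1-r_1)^{-1}-f(r_0)>6C(r_1-r_0).
\]
These inequalities allow us to continue $f$ smoothly, keeping $f'>6C$, in
such a way that $f=(1-r)^{-1}$ on $[r_1,1)$.

Let $\phi$ be the primitive of $f$ that equals $-\ln(1-r)$ on $[r_1,1)$.
Since $2e<6$, we have $m_\phi\ge 2Ce^r$ on all of $(-\infty,1)$. Near
$-\infty$ the difference $\phi-\psi$ is constant. Let $\mu_1$, $\mu_2$ be
the metrics $e^{2\phi}\hat\lambda$ obtained from $\psi_1$, $\psi_2$.

\medskip
{\bf Step 4: verification.}
Define $s$ by $ds=e^\phi dr$, with $s=-\ln(1-r)$ near $r=1$. In both
cases $e^\psi$ has infinite integral near $-\infty$, so $s$ maps
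$(-\infty,1)$ onto $\R$. This gives (1). The metrics are complete, because
$s$ is $1$-Lipschitz and the isometries act cocompactly on each slab
$[s',s'']\times B$.

By \eqref{eq: key} both metrics are negatively curved. For $\mu_1$ the
positive function $e^{-2\phi}m_\phi$ is constant near $r=-\infty$ and near
$r=1$, which proves (2). For $\mu_2$ the function $\phi$ is bounded near
$-\infty$. So $|s|$ and $|r|$ are comparable there, and \eqref{eq: key}
gives the bound in (3).

By cocompactness, $A$-regularity of $\mu_2$ only needs to be checked near
$s=\pm\infty$. Near $-\infty$ we have $\hat\lambda=\lambda$, and all
derivatives of $\phi(r)$ are bounded. By Proposition~\ref{prop: model},
all the tensors $\nabla^m\phi$ and $\nabla^mR$ are bounded. The curvature
of $e^{2\phi}\lambda$ and its covariant derivatives are polynomial
expressions in these tensors and in $e^{\pm\phi}$, so they are bounded
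too.

Near $+\infty$ the metric is $ds^2+e^{2s}g$. Argue as in
Section~\ref{sec: model}, with the Levi-Civita connection of $g$ in place
of $D$, and with weight $1$ on all of $TB$. Now $S$ is parallel. The
curvature of $g$ and its covariant derivatives have negative weight, so
they stay bounded as $s\to+\infty$. This completes the proof of (3).

Finally, let $n=\dim B+1$. Near $-\infty$ the volume form is a constant
multiple of $e^{n\psi+r\tr W}dr\,d\!\vol_g$. For $\psi_1$ the coefficient
is at most $|r|^{-n}$. For $\psi_2$ it is $O(e^r)$ when $\cV\neq0$, since
then $\tr W\ge 1$. This proves (4).
\end{proof}

\section{Proofs of Theorems~\ref{thm: main}, \ref{thm: lie}
and~\ref{thm: bundles}}\label{sec: proofs}

\begin{proof}[Proof of Theorem~\ref{thm: lie}]
The splitting of Proposition~\ref{prop: hom} is $G$-invariant, hence
cocompact. Take a suitable constant multiple of the metric $\mu_2$ of
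Theorem~\ref{thm: cusp}.
\end{proof}

To close off the funnel we use the following result. It is established in
the proof of~\cite[Theorem A]{Ont}, where almost flatness serves only to
supply the cusp and the vanishing of the Whitehead group. It is applied in
this generality in~\cite{Bel13}.

\begin{thm}[Ontaneda]\label{thm: ont}
Let $(B',g')$ be a closed, possibly disconnected, Riemannian manifold that
bounds a compact smooth manifold. Suppose that the fundamental group of
each component of $B'$ has trivial Whitehead group. Then for every
$s_0\in\R$ there are $s_1\ge s_0$ and a compact negatively curved manifold
$Y$ whose boundary has a collar isometric to $[s_1,s_1+1)\times B'$ with
the metric $ds^2+e^{2s}g'$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: bundles}]
Let $B$ be as in Theorem~\ref{thm: main}. Let $G$ be the isometry group
of its universal cover, and let $K$ be the stabilizer of a point. Then $K$
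is compact and $G/K$ is contractible, so $G$ has finitely many components.
If $K'\supset K$ is a maximal compact subgroup, then the closed manifold
$K'/K$ is homotopy equivalent to $G/K$, and hence $K'=K$. The splitting of
Proposition~\ref{prop: hom} descends to $B$, and $\cV\ne 0$ unless $B$ is
locally symmetric of noncompact type. In the setting of
Theorem~\ref{thm: bundles} we use Proposition~\ref{prop: bundles} instead.

In either case Theorem~\ref{thm: cusp} gives metrics $\mu_1$, $\mu_2$ on
$\R\times B$. By~\cite{FJ}, the fundamental group of a complete
$A$-regular nonpositively curved manifold has trivial Whitehead group.
Because of $\mu_2$, this applies to $\pi_1(B)$.

We want one manifold $M$ to serve for all $\delta$. For this we need the
function $\phi$ of Step 3 to be independent of $\delta$, and we replace
$\psi_2$ there by $1/\ln|r|$. For large $|r|$ this function is increasing
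and convex, it is bounded together with all its derivatives, and
$m_\psi=|r|^{-2}\ln^{-4}|r|$. So the proof of Theorem~\ref{thm: cusp}
applies unchanged, and the resulting $\mu_2$ satisfies (3) for every
$\delta>0$.

Choose $s_0$ such that $\mu_1$ and $\mu_2$ both equal $ds^2+e^{2s}g$ for
$s\ge s_0-1$. Let $B'=B$ if $B$ bounds, and let
$B'=B\sqcup B=\partial(B\times[0,1])$ otherwise. Take $Y$ and $s_1$ from
Theorem~\ref{thm: ont}. Glue $(-\infty,s_1]\times B'$ to $Y$ along the
boundary, and let $M$ be a noncompact component of the result.

Each $\mu_i$ combines with the metric of $Y$ into a smooth complete
negatively curved metric on $M$. Along an end, $d$ and $|s|$ differ by a
bounded amount. Since $Y$ is compact, Parts (i) and (ii) follow from
Theorem~\ref{thm: cusp} after rescaling by a constant. Each
$(-\infty,s_1]\times B$ is closed and locally convex in $M$, because $h_s$
is increasing. Hence it is
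$\pi_1$-injective~\cite[Proposition II.4.14]{BH}.
\end{proof}

\section{Proofs of Corollaries~\ref{cor: class} and~\ref{cor: list}}

\begin{proof}[Proof of Corollary~\ref{cor: class}]
Theorem~\ref{thm: main} gives (d)$\Rightarrow$(a), and
(a)$\Rightarrow$(b) is trivial. Closed locally symmetric manifolds of
noncompact type have positive simplicial volume~\cite{LS, Buc}, which is
(c)$\Rightarrow$(d).

The implication (b)$\Rightarrow$(c) is known, see~\cite{NP1}, and we
recall the argument. Passing to a double cover, assume that the ambient
manifold is oriented. By~\cite{CG}, a complete finite volume manifold of
bounded curvature is exhausted by compact domains whose boundaries have
uniformly bounded second fundamental forms, and volumes tending to zero.
Let $B_i$ be the part of the $i$-th boundary that lies in the given end.
For large $i$ it projects to $B$ with degree one. The curvature of $B_i$
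is uniformly bounded by the Gauss equation. So Gromov's main
inequality~\cite{Gro} gives
$\|B\|\le\|B_i\|\le\mathrm{const}\cdot\vol(B_i)\to 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: list}]
(1) An infrasolvmanifold is aspherical and locally homogeneous. Its
fundamental group is virtually solvable, so it satisfies (d). Every
torsion-free virtually polycyclic group is the fundamental group of an
infrasolvmanifold~\cite{AJ}, whose dimension is the Hirsch length.

(2) The three listed spaces are the $4$-dimensional symmetric spaces of
noncompact type.

(3) Such a subgroup acts freely and properly on the manifold of
Theorem~\ref{thm: lie}.

(4) Suppose that $M$ has a complete finite volume metric with
$-1\le\sec\le-c(1+d)^{-2}$. We first check the visibility axiom
of~\cite{EO} for the universal cover. Fix a point $o$ in it. At distance
$t$ from $o$ the curvature is at most $-c'(1+t)^{-2}$ for some $c'>0$. The
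solution of $J''=c'(1+t)^{-2}J$ with $J(0)=0$, $J'(0)=1$ grows like
$t^{1+\varepsilon}$ for some $\varepsilon>0$. By the Rauch comparison
theorem, a unit speed curve at distance $t\ge 1$ from $o$ has angular
speed $O(t^{-1-\varepsilon})$ as seen from $o$.

Consider a geodesic segment at distance $L\ge 1$ from $o$, with arclength
$\ell$ measured from its point closest to $o$. Along it
$t^2\ge L^2+\ell^2$. So the angle it subtends at $o$ is at most a constant
times
\[
\int_{\R}(L^2+\ell^2)^{-(1+\varepsilon)/2}\,d\ell=O(L^{-\varepsilon}).
\]
This tends to zero as $L\to\infty$, which is the visibility axiom. Ji and
Wu~\cite{JW} proved that if a complete finite volume manifold has
$-1\le\sec\le 0$ and a visibility universal cover, then each of its ends
has virtually nilpotent fundamental group. Thus $\pi_1(B)$ is virtually
nilpotent.
\end{proof}

\appendix
\section{Connections with torsion and conformal changes}\label{sec: app}

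The torsion and the curvature of a connection $D$ are
\[
T(a,b)=D_ab-D_ba-[a,b],\qquad F(a,b)=[D_a,D_b]-D_{[a,b]} .
\]
For a tensor $Q$ put $(D^2Q)(a,b)=D_aD_bQ-D_{D_ab}Q$. Directly from the
definitions,
\begin{equation}\label{eq: ricci}
(D^2Q)(a,b)-(D^2Q)(b,a)=F(a,b)\cdot Q-D_{T(a,b)}Q ,
\end{equation}
where endomorphisms act on tensors as derivations.

If $D$ is metric, then the Levi-Civita connection is $D+S$. Here $S$ is
the unique tensor such that each $S_a$ is skew-symmetric and
$S_ab-S_ba=-T(a,b)$. Explicitly,
\begin{equation}\label{eq: S}
2\langle S_ab,z\rangle=-\langle T(a,b),z\rangle+\langle T(b,z),a\rangle
-\langle T(z,a),b\rangle .
\end{equation}
Substituting $D+S$ into the definition of curvature gives
\begin{equation}\label{eq: R}
R(a,b)=F(a,b)+(D_aS)_b-(D_bS)_a+[S_a,S_b]+S_{T(a,b)} .
\end{equation}

Let $G/K$ be a homogeneous space with an $\Ad K$-invariant decomposition
$\fg=\fk\oplus\fm$. The $G$-invariant connections on its tangent bundle
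correspond to the $K$-equivariant linear maps
$\Lambda\colon\fg\to\mathfrak{gl}(\fm)$ that extend the isotropy
representation of $\fk$. For $a,b\in\fm$ and a $G$-invariant tensor $Q$,
at the base point we have
\begin{equation}\label{eq: wang}
\begin{gathered}
T(a,b)=\Lambda(a)b-\Lambda(b)a-[a,b]_\fm,\\
F(a,b)=[\Lambda(a),\Lambda(b)]-\Lambda([a,b]),\qquad
D_aQ=\Lambda(a)\cdot Q ;
\end{gathered}
\end{equation}
see~\cite[Chapter X, Sections 1--2]{KN}.

Finally, let $a,b$ be a $\lambda$-orthonormal basis of a plane $\sigma$,
and let $\mu=e^{2\phi}\lambda$. By~\cite[Theorem 1.159]{Bes},
\begin{equation}\label{eq: conf}
\begin{split}
e^{2\phi}\sec_\mu(\sigma)={}&\sec_\lambda(\sigma)-\Hess\phi(a,a)
-\Hess\phi(b,b)\\
&+d\phi(a)^2+d\phi(b)^2-|d\phi|^2 ,
\end{split}
\end{equation}
where the right hand side is computed with respect to $\lambda$.

\end{document}
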